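\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fd}{\operatorname{findim}}
\newcommand{\fpd}{\operatorname{fpd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}

\begin{document}

\title{Finitistic dimensions in recollements via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finitistic dimension of a triangulated category by a single inequality, required of all height functions on the category. Since height functions pull back along triangle functors, the recollement inequalities of Chen, Chen and Zhang follow by substitution. One short computation gives both of their main theorems, for arbitrary and for weakly approximable triangulated categories, with the original constants.
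\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to bound a homological dimension of a ring is to cut its derived category into two pieces by a recollement. For the finitistic dimension this method goes back to Happel \cite{H}, who treated finite-dimensional algebras. Chen and Xi \cite{CX} turned it into explicit inequalities valid for all rings. Such finiteness criteria are of particular interest now that a counterexample to the finitistic dimension conjecture has been announced \cite{O}.

Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCRPZ} attached a finitistic dimension to an arbitrary triangulated category, and Chen, Chen and Zhang \cite{CCZ} extended the recollement inequalities to that setting. Yang \cite{Y} later gave versions for categories with a compact silting generator. The purpose of this paper is to give a simpler, common proof of the two main theorems of \cite{CCZ}.

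We need some notation. Let $G$ be an object of a triangulated category $\cU$. For an interval $I$ of integers, $\gen{G}^{I}$ is the smallest full subcategory that contains $G[-i]$ for $i\in I$ and is closed under extensions and direct summands. Thus $\gen{G}:=\gen{G}^{\mathbb Z}$ is the thick subcategory generated by $G$.

\begin{defn}[\cite{BCRPZ,CCZ}]\label{def-fd}
The \emph{finitistic dimension} $\fd(\cU,G)$ is the infimum of the integers $n\ge0$ such that every $X\in\cU$ with $\Hom(G[i],X)=0$ for all $i\ge1$ lies in $\gen{G}^{[-n,+\infty)}$. The \emph{width} $w_G(P)$ of $P\in\gen G$ is the least $\beta-\alpha\ge 0$ with $P\in\gen{G}^{[\alpha,\beta]}$. Finally,
\[
o^{\pm}(G):=\inf\{n\ge0\mid \Hom(G,G[\pm i])=0\text{ for all }i>n\}.
\]
\end{defn}

The first theorem concerns arbitrary triangulated categories.

\begin{thm}[{\cite[Theorem 1.2]{CCZ}}]\label{main1}
Let $(i^*,i_*,j_!,j^*)$ be a left recollement of $\cS$ by $\cR$ and $\cT$, and let $G_\cR\in\cR$, $G_\cS\in\cS$ and $G_\cT\in\cT$.

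$(1)$ If $o^-(G_\cS)<+\infty$ and $i_*G_\cR,\ j_!G_\cT\in\gen{G_\cS}$, then
\begin{align*}
\fd(\cS,G_\cS)\le{}&\fd(\cR,G_\cR)+\fd(\cT,G_\cT)\\
&+w_{G_\cS}(i_*G_\cR)+w_{G_\cS}(j_!G_\cT)+o^-(G_\cS)+1.
\end{align*}

$(2)$ If $i^*G_\cS\in\gen{G_\cR}$, then $\fd(\cR,G_\cR)\le\fd(\cS,G_\cS)+w_{G_\cR}(i^*G_\cS)$.
\end{thm}

The second concerns the invariant $\fpd$, which is defined through projective dimensions. Its definition, and that of the approximable index $a(G)$, are recalled in Section~\ref{sec-wa}.

\begin{thm}[{\cite[Theorem 1.7]{CCZ}}]\label{main2}
Consider a recollement of $\cS$ by $\cR$ and $\cT$, where the three categories are weakly approximable with compact generators $G_\cS$, $G_\cR$ and $G_\cT$.

$(1)$ Assume that $o^-(G_\cS)<+\infty$ and that $i_*G_\cR$ is compact. Then:

{\rm (i)} for nonzero $\cR$ and $\cT$,
\begin{align*}
\fpd(\cS,G_\cS)\le{}&\fpd(\cR,G_\cR)+w_{G_\cS}(i_*G_\cR)+a(G_\cR)\\
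&+\fpd(\cT,G_\cT)+w_{G_\cS}(j_!G_\cT)+a(G_\cT)+o^-(G_\cS)+o^+(G_\cS)+1;
\end{align*}

{\rm (ii)} $\fpd(\cR,G_\cR)\le\fpd(\cS,G_\cS)+w_{G_\cR}(i^*G_\cS)+a(G_\cS)+o^+(G_\cR)$.

$(2)$ If $j_!(\cT^{\ge0})\subseteq\cS^{\ge-e}$ and $j_!G_\cT\in\gen{G_\cS}^{(-\infty,d]}$ for integers $e$ and $d$, then $\fpd(\cT,G_\cT)\le\fpd(\cS,G_\cS)+d+e$.
\end{thm}

The restriction to nonzero categories in (i) is tacit in \cite{CCZ}, and is needed because the zero category has $\fpd=-\infty$.

Our proof rests on a reformulation of Definition~\ref{def-fd}. Put
\[
h_G(X):=\sup\{i\in\mathbb Z\mid\Hom(G[i],X)\ne0\}.
\]
We show that $\fd(\cU,G)\le n$ if and only if
\begin{equation}\label{star}
\varphi(X)\le\varphi(G)+h_G(X)+n
\end{equation}
for every object $X$ and \emph{every} height $\varphi$. A height is a function on objects that behaves like projective dimension under shifts, triangles and summands. The freedom to choose $\varphi$ does the work. Composing $\varphi$ with a functor carries \eqref{star} across the recollement, taking $\varphi=h_G$ gives vanishing of morphisms, and taking $\varphi=\pd_G$ bounds projective dimensions. In \cite{CCZ} these steps are separate arguments with subcategories.

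As a result, Theorem~\ref{main2} needs neither strongly bounded objects, nor the gluing theorem of \cite{BNP}, nor the factorization results of \cite{N21}, all of which enter the original proof. The only external theorem used is the description of compact objects recalled in Section~\ref{sec-wa}. The argument also yields a sharper form of Theorem~\ref{main1}(1) (Remark~\ref{sharper}), and it avoids a sign problem in the original deduction of Theorem~\ref{main2} (Remark~\ref{negative}). We do not discuss the results of \cite{CCZ} on big finitistic and global dimensions.

Several ingredients are not new. We keep from \cite{CX,CCZ} the plan of estimating first the left and then the right term of the recollement triangle. The number $h_G(X)$ is the upper Ext-distance of \cite{EL,FF}, and Lemma~\ref{devissage} is the usual d\'evissage, in the spirit of the complexity estimates of \cite{DHKK}. The splitting argument in Lemma~\ref{approx} is that of \cite[Lemma 4.5]{CCZ}, which builds on \cite{N18}. Our contribution is the criterion \eqref{star} and its use.

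\emph{Structure of the paper:} Section~\ref{sec-pre} collects definitions. Section~\ref{sec-height} introduces heights and proves the criterion. Section~\ref{sec-fd} proves the two theorems.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
In $\mathbb Z\cup\{\pm\infty\}$, a sum is $+\infty$ as soon as one term is $+\infty$. With this convention inequalities may be added. For subcategories $\mathcal X$ and $\mathcal Y$, we write $\mathcal X*\mathcal Y$ for the class of objects $Z$ lying in a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative by the octahedral axiom. When coproducts exist, $\Gen{G}^{I}$ is defined like $\gen G^{I}$, with closure under coproducts added.

\subsection{Recollements}
A \emph{left recollement} of $\cS$ by $\cR$ and $\cT$ consists of fully faithful triangle functors $i_*\colon\cR\to\cS$ and $j_!\colon\cT\to\cS$, a left adjoint $i^*$ of $i_*$, and a right adjoint $j^*$ of $j_!$, such that $j^*i_*=0$ and the counit and unit form a triangle
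\begin{equation}\label{triangle}
j_!j^*Y\longrightarrow Y\longrightarrow i_*i^*Y\longrightarrow j_!j^*Y[1]
\end{equation}
for each $Y\in\cS$. In a \emph{recollement} \cite{BBD}, the functors $i_*$ and $j^*$ also have right adjoints. All four functors then preserve coproducts. Consequently $i^*$ and $j_!$, whose right adjoints preserve coproducts, preserve compact objects.

\subsection{Weakly approximable triangulated categories}\label{sec-wa}
Let $\cU$ have coproducts and a compact generator $G$. Then $h_G(X)=-\infty$ only for $X=0$, and the subcategory $\cU^c$ of compact objects equals $\gen G$ by \cite[Lemma 2.2]{N92}. The $t$-structure generated by $G$ is given by
\[
\cU^{\le n}=\Gen{G}^{(-\infty,n]},\qquad \cU^{\ge n}=\{X\mid h_G(X)\le-n\}.
\]
The bounded objects form the thick subcategory $\cU^b=\bigcup_n(\cU^{\le n}\cap\cU^{\ge-n})$. Following \cite[Appendix B]{BCRPZ}, set
\begin{align*}
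\pd_G(X)&:=\inf\{n\in\mathbb Z\mid\Hom(X,Y[i])=0\text{ for all }i>n,\ Y\in\cU^b\cap\cU^{\le0}\},\\
\fpd(\cU,G)&:=\sup\{\pd_G(X)\mid X\in\cU^c\cap\cU^b\cap\cU^{\ge0},\ \pd_G(X)<+\infty\}.
\end{align*}

The category $\cU$ is \emph{weakly approximable} if $o^+(G)<+\infty$ and there is an integer $a\ge0$ with
\begin{equation}\label{wa}
\cU^{\le0}\subseteq\Gen{G}^{[-a,a]}*\cU^{\le-1}.
\end{equation}
The least such $a$ is denoted by $a(G)$. This is Neeman's definition \cite{N18}, written for the $t$-structure generated by $G$ as in \cite[Section 2.3]{CCZ}. It does not depend on the choice of $G$.

\section{Heights on triangulated categories}\label{sec-height}

In this section, $\cU$ is any triangulated category and $G$ is any object of $\cU$.

\begin{defn}
A \emph{height} on $\cU$ is a function $\varphi$ from objects to $\mathbb Z\cup\{\pm\infty\}$ such that $\varphi(X[1])=\varphi(X)+1$ and, for each $n\in\mathbb Z$, the subcategory $\{\varphi\le n\}$ contains $0$ and is closed under extensions and direct summands.

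For $n\in\mathbb Z$, an object $X$ is \emph{$n$-controlled} (by $G$) if \eqref{star} holds for every height $\varphi$ on $\cU$.
\end{defn}

A height satisfies $\varphi(Y)\le\max\{\varphi(X),\varphi(Z)\}$ for every triangle $X\to Y\to Z\to X[1]$. The composite of a triangle functor with a height is a height. Two examples are $h_G$, for which $h_G(G)\le o^-(G)$, and
\[
p_G(X):=\inf\{n\in\mathbb Z\mid X\in\gen G^{[-n,+\infty)}\},
\]
for which $p_G(G)\le0$.

\begin{lem}\label{devissage}
Let $\varphi$ be a height and let $P,X\in\cU$.

$(1)$ If $P\in\gen G^{[\alpha,+\infty)}$, then $\varphi(P)\le\varphi(G)-\alpha$.

$(2)$ If $P\in\gen G^{(-\infty,\beta]}$, then $h_P(X)\le h_G(X)+\beta$.

$(3)$ If $P\in\gen G$, then $\varphi(P)+h_P(X)\le\varphi(G)+h_G(X)+w_G(P)$.
\end{lem}

\begin{proof}
The objects $P$ satisfying the inequality in (1) are closed under extensions and summands, and they include $G[-i]$ for $i\ge\alpha$. The same is true in (2) for $i\le\beta$. Adding (1) and (2) gives (3).
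\end{proof}

\begin{lem}\label{criterion}
For an integer $n\ge0$, one has $\fd(\cU,G)\le n$ if and only if every object of $\cU$ is $n$-controlled.
\end{lem}

\begin{proof}
By definition, $\fd(\cU,G)\le n$ means that $h_G(X)\le0$ implies $p_G(X)\le n$. This follows from \eqref{star} with $\varphi=p_G$. Conversely, if it holds, then shifting shows that $X\in\gen G^{[-m-n,+\infty)}$ for every integer $m\ge h_G(X)$. Lemma~\ref{devissage}(1) gives $\varphi(X)\le\varphi(G)+m+n$ for all such $m$, which is \eqref{star}.
\end{proof}

\section{Finitistic dimensions in recollements}\label{sec-fd}

Throughout this section, we fix a left recollement and objects $G_\cR$, $G_\cS$, $G_\cT$. Control in each category refers to the corresponding object. We abbreviate
\[
G:=G_\cS,\qquad h:=h_G,\qquad o:=o^-(G),\qquad P:=j_!G_\cT,\qquad Q:=i_*G_\cR.
\]

\subsection{Arbitrary triangulated categories}

The next proposition is the computation behind both theorems.

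\begin{prop}\label{key}
$(1)$ Assume that $P,Q\in\gen G$ and $o<+\infty$. Let $r$ and $t$ be integers such that $r':=r+w_G(Q)$ and $t':=t+w_G(P)$ are at least $-o-1$. If $Y\in\cS$ is such that $i^*Y$ is $r$-controlled and $j^*Y$ is $t$-controlled, then $Y$ is $(r'+t'+o+1)$-controlled.

$(2)$ Assume that $i^*G\in\gen{G_\cR}$. If $Z\in\cR$ and $i_*Z$ is $s$-controlled, then $Z$ is $(s+w_{G_\cR}(i^*G))$-controlled.
\end{prop}

\begin{proof}
(1) Write \eqref{triangle} as $A\to Y\to B\to A[1]$. Adjunction gives $h_{G_\cT}(j^*Y)=h_P(Y)$, and full faithfulness of $i_*$ gives $h_{G_\cR}(i^*Y)=h_Q(B)$. Let $\varphi$ be any height on $\cS$. Apply \eqref{star} to the heights $\varphi\circ j_!$ and $\varphi\circ i_*$, and then use Lemma~\ref{devissage}(3):
\begin{align}
\varphi(A)&\le\varphi(P)+h_P(Y)+t\le\varphi(G)+h(Y)+t',\label{A}\\
\varphi(B)&\le\varphi(Q)+h_Q(B)+r\le\varphi(G)+h(B)+r'.\label{B}
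\end{align}
In particular, \eqref{A} holds for the height $h$. Hence
\[
h(B)\le\max\{h(Y),h(A)+1\}\le h(Y)+t'+o+1.
\]
Substituting this in \eqref{B}, we obtain
\[
\varphi(Y)\le\max\{\varphi(A),\varphi(B)\}\le\varphi(G)+h(Y)+r'+t'+o+1.
\]

(2) We have $Z\simeq i^*i_*Z$ and $h(i_*Z)=h_{i^*G}(Z)$. For a height $\varphi$ on $\cR$, apply \eqref{star} to $\varphi\circ i^*$ and use Lemma~\ref{devissage}(3):
\[
\varphi(Z)\le\varphi(i^*G)+h_{i^*G}(Z)+s\le\varphi(G_\cR)+h_{G_\cR}(Z)+s+w_{G_\cR}(i^*G).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main1}.}
We may assume that the right-hand sides are finite. By Lemma~\ref{criterion}, the assertions are those of Proposition~\ref{key} for the nonnegative integers $r=\fd(\cR,G_\cR)$, $t=\fd(\cT,G_\cT)$ and $s=\fd(\cS,G)$.\hfill$\square$

\begin{remark}\label{sharper}
Using the height $h_Q$ instead of $h$ gives more. Let $Q\in\gen G^{[\alpha,\beta]}$ and $P\in\gen G^{[\gamma,\delta]}$, and suppose that $r=\fd(\cR,G_\cR)$ and $t=\fd(\cT,G_\cT)$ are finite. Then, with no hypothesis on $o$,
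\[
\fd(\cS,G)\le\max\{\,t+\delta-\gamma,\ \ r+\beta-\alpha,\ \ r+t+1+h_Q(P)+\delta-\alpha\,\}.
\]
Indeed, let $h(Y)\le0$. The first inequality in \eqref{A} gives $p_G(A)\le t+\delta-\gamma$ and $h_Q(A)\le h_Q(P)+\delta+t$. Thus $h_Q(B)\le\max\{\beta,h_Q(P)+\delta+t+1\}$, and the first inequality in \eqref{B} gives $p_G(B)\le h_Q(B)+r-\alpha$. This proves the bound. It refines Theorem~\ref{main1}(1), because $h_Q(P)\le o+\beta-\gamma$. It also shows that finiteness passes to $\cS$ as soon as $\Hom(Q[n],P)=0$ for $n\gg0$.
\end{remark}

\subsection{Weakly approximable triangulated categories}

On a category with coproducts, call a height $\varphi$ \emph{continuous} if each $\{\varphi\le n\}$ is closed under coproducts. Call an object \emph{weakly $n$-controlled} if \eqref{star} holds for all continuous heights. The height $h_G$ is continuous when $G$ is compact. For continuous $\varphi$, the proof of Lemma~\ref{devissage}(1) applies to $\Gen G^{[\alpha,+\infty)}$ as well.

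In the setting of Theorem~\ref{main2}, \emph{Proposition~\ref{key} remains true with weak control in place of control}. Indeed, its proof applies the hypotheses only to the heights $\varphi\circ j_!$, $h\circ j_!$, $\varphi\circ i_*$ and $\varphi\circ i^*$, and these are continuous when $\varphi$ is. So we only need a substitute for Lemma~\ref{criterion}.

\begin{lem}\label{approx}
Let $\cU$ be weakly approximable with compact generator $H$, and put $f:=\fpd(\cU,H)$ and $a:=a(H)$.

$(1)$ The function $\pd_H$ is a continuous height with $\pd_H(H)\le o^+(H)$. In particular, $\pd_H<+\infty$ on $\cU^c$.

$(2)$ Assume that $\cU\ne0$ and $o^-(H)<+\infty$. Then $\cU^c\subseteq\cU^b$ and $f\ge-o^-(H)$. If $f<+\infty$, then every compact object is weakly $(f+a)$-controlled.
\end{lem}

\begin{proof}
(1) The subcategory $\{\pd_H\le n\}$ is the left orthogonal of $\cU^b\cap\cU^{\le-n-1}$, so $\pd_H$ is a continuous height. As $H$ is compact, $\Hom(H,-)$ vanishes on $\cU^{\le-o^+(H)-1}$. This gives the bound, and Lemma~\ref{devissage}(1) gives finiteness on $\cU^c=\gen H$.

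(2) Since $H$ is bounded, so is every compact object. Since $\mathrm{id}_H\neq0$, we have $\pd_H(H)\ge0$. As $H[-o^-(H)]\in\cU^{\ge0}$, it follows that $f\ge-o^-(H)$.

Let $f<+\infty$, let $X\ne0$ be compact, and let $\varphi$ be a continuous height. Then $h_H(X)$ is an integer. Inequality \eqref{star} is unchanged by shifting $X$, so we may assume $h_H(X)=-f$. Then $X[f]\in\cU^{\ge0}$, and hence $\pd_H(X)\le0$. We must show that $X$ lies in $\cC:=\{E\mid\varphi(E)\le\varphi(H)+a\}$, a class closed under extensions and summands.

For $k\ge0$, the objects of $\Gen H^{[k-a,k+a]}$ lie in $\cC$ and are bounded, by continuity of $\varphi$ and $h_H$. Shifting \eqref{wa} therefore gives
\[
\cU^b\cap\cU^{\le k}\subseteq\cC*(\cU^b\cap\cU^{\le k-1})\qquad(k\ge0).
\]
By iteration, there is a triangle $E\to X\to D\to E[1]$ with $E\in\cC$ and $D\in\cU^b\cap\cU^{\le-1}$. The map $X\to D$ is zero because $\pd_H(X)\le0$. So $X$ is a summand of $E$, and $X\in\cC$.
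\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main2}.}
We may assume that no right-hand side is $+\infty$.

(1) The functor $i_*$ preserves compact objects, since $\cR^c=\gen{G_\cR}$ and $Q$ is compact. So does $j^*$. Indeed, if $Y$ is compact, then $j_!j^*Y$ is compact by \eqref{triangle}, and $j_!$ reflects compactness because it is fully faithful and preserves coproducts.

(i) Lemma~\ref{devissage} gives $h_{G_\cT}(G_\cT)=h_P(P)\le o+w_G(P)$, so $o^-(G_\cT)\le o+w_G(P)$. Put $t:=\fpd(\cT,G_\cT)+a(G_\cT)$. By Lemma~\ref{approx}(2), compact objects of $\cT$ are weakly $t$-controlled, and $t+w_G(P)\ge-o$. The same holds for $\cR$, $Q$ and $r:=\fpd(\cR,G_\cR)+a(G_\cR)$. Thus Proposition~\ref{key}(1) applies to every $Y\in\cS^c$. Taking $\varphi=\pd_G$ and $Y\in\cS^c\cap\cS^{\ge0}$, we obtain
\[
\pd_G(Y)\le o^+(G)+r+w_G(Q)+t+w_G(P)+o+1,
\]
which proves (i).

(ii) We may assume $\cR\ne0$. Let $Z\in\cR^c\cap\cR^{\ge0}$. By Lemma~\ref{approx}(2), the compact object $i_*Z$ is weakly $s$-controlled for $s:=\fpd(\cS,G)+a(G)$. Proposition~\ref{key}(2) with $\varphi=\pd_{G_\cR}$ gives $\pd_{G_\cR}(Z)\le o^+(G_\cR)+s+w_{G_\cR}(i^*G)$, which proves (ii).

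(2) Since $j_!$ preserves coproducts and $P\in\cS^{\le d}$, we have $j_!(\cT^{\le0})\subseteq\cS^{\le d}$. Together with the hypothesis on $e$, this shows that $j_!$ preserves bounded objects and maps $\cT^b\cap\cT^{\le0}$ into $\cS^b\cap\cS^{\le d}$. Full faithfulness now gives $\pd_{G_\cT}(Z)\le\pd_G(j_!Z)+d$ for all $Z\in\cT$. If $Z\in\cT^c\cap\cT^b\cap\cT^{\ge0}$, then $j_!Z[-e]$ lies in $\cS^c\cap\cS^b\cap\cS^{\ge0}$, and $\pd_G(j_!Z)<+\infty$ by Lemma~\ref{approx}(1). Hence $\pd_G(j_!Z)\le\fpd(\cS,G)+e$, and (2) follows.\hfill$\square$

\begin{remark}\label{negative}
It matters that Proposition~\ref{key} allows negative $r$, $s$ and $t$. In \cite{CCZ}, Theorem~\ref{main2}(1) is deduced from Theorem~\ref{main1} through the inequality $\fd(\cU^c,H)\le\fpd(\cU,H)+a(H)$ of \cite[Proposition 1.6]{CCZ}. Its left side is nonnegative by definition, but its right side can be negative.

For example, let $\cU$ be the derived category of the dg algebra $H=k[x]/(x^2)$ over a field $k$, with $x$ in degree $-1$ and zero differential. Then $a(H)=o^+(H)=0$. A nonzero compact object $X$ has a minimal semifree model $H\otimes_kV$. If $\alpha$ is the lowest degree of $V$, then $\pd_H(X)\le-\alpha$, and $x\otimes V^\alpha$ survives to cohomology in degree $\alpha-1$. So $X\in\cU^{\ge0}$ forces $\pd_H(X)\le-1$, and $\fpd(\cU,H)=-1$. (In the silting case, \cite[Theorem A]{Y} states the comparison with $\max\{0,\fpd\}$.) The proof above shows that the constants in Theorem~\ref{main2} are nevertheless correct.
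\end{remark}

\end{document}
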